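\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{{\upshape(\roman{enumi})}}

\newcommand{\I}{{\rm i}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\mD}{\mathcal D}
\DeclareMathOperator{\range}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{On Spectral Splitting and the Poisson Integral\\ of the Resolvent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A short proof is given of the theorem of Winklmeier and Wyss that a Banach space operator whose resolvent is bounded on the imaginary axis has closed invariant subspaces for the left and the right part of its spectrum. The resolvents of both restrictions are identified with the Poisson integral of the resolvent along the axis. This yields the invariance of the subspaces and the resolvent estimate at once, and all properties of the possibly unbounded spectral projections follow from one description of their graphs. The operator need not be densely defined. The (almost) bisectorial case is covered as well.

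\bigskip\noindent
\textbf{Mathematics Subject Classification (2020).}\\
Primary 47A15; Secondary 47A10, 47A11, 47A60.

\smallskip\noindent
\textbf{Keywords.}
Dichotomous operator; bisectorial operator; unbounded projection; invariant subspace; Poisson integral.
\end{abstract}

\section{Introduction}

Let $S$ be a linear operator on a complex Banach space $X$, and suppose that its resolvent $R(\lambda)=(S-\lambda)^{-1}$ exists and is bounded on a strip around the imaginary axis. The spectrum then has one part in the open right half-plane $\C_+$ and one in the open left half-plane $\C_-$. Both parts may be unbounded, so Riesz projections are in general not available to separate them. The natural candidates for spectral subspaces are
\begin{equation}\label{eq:G}
 G_\pm=\{x\in X: R(\cdot)x\text{ extends from }\I\R\text{ to a bounded analytic function on }\overline{\C_\mp}\}.
\end{equation}

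These spaces go back to H.~Bart, I.~Gohberg and M.A.~Kaashoek \cite{BGK86}. They introduced bounded operators $A_\pm$ by integrating $\lambda^{-2}R(\lambda)$ along the edges of the strip, and they split a densely defined $S$ under the hypothesis that $A_+S^2$ is bounded. For bisectorial operators, W.~Arendt and A.~Zamboni \cite{AZ10} obtained closed projections without such a hypothesis. The general result is due to M.~Winklmeier and C.~Wyss \cite[Theorem~4.1]{WW15}: the spaces $G_\pm$ are always closed and invariant, they split the spectrum, the resolvent of $S|G_\pm$ is bounded on $\overline{\C_\mp}$, and $S^2A_\pm$ are the associated closed projections.

Their proof, the only one of the full statement that we know, starts from the spaces $\ker(A_\mp)$. A double integral gives $A_+A_-=0$, and an abstract lemma produces projections from this relation. The resolvent on $\ker(A_\mp)$ is then constructed outside the strip by a further integral, which is only known to grow at most quadratically. Finally a Phragm\'en--Lindel\"of theorem removes the growth and identifies $\ker(A_\mp)$ with $G_\pm$.

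We prove the same result, Theorem~\ref{theo:split} below, by working with $G_\pm$ directly. Let $Q(z)$ be the Poisson integral of $R|\I\R$. It is defined on all of $X$, commutes with $S$, and is bounded in $z$ because it is an average. Hence $x$ belongs to $G_\pm$ precisely if $Q(\cdot)x$ is analytic on $\overline{\C_\mp}$, and no growth condition ever has to be checked. A few lines then show that $G_\pm$ is $S$-invariant and that
\[
 (S|G_\pm-z)^{-1}=\frac1\pi\int_{\R}\frac{|\re z|}{|\I t-z|^2}\,(S-\I t)^{-1}\,dt\;\Big|\,G_\pm,
 \qquad z\in\C_\mp .
\]
Once the invariance is known, the graph of $S^2A_\pm$ can be read off. From complex analysis we use only the residue theorem and the identity theorem.

The individual tools are classical. Poisson's formula is a standard way to carry bounds for operator functions from the boundary into a domain, for instance in the theory of $R$-boundedness \cite[Section~2]{KW04}. Poisson integrals are also used to describe spectral subspaces of operator groups in \cite{BT10}. Continuing $R(\cdot)x$ analytically, and doing so by a Cauchy integral as in Lemma~\ref{lem:A}, are basic techniques of local spectral theory \cite{LN00}. Related splittings were obtained by R.~deLaubenfels and Y.~Latushkin \cite{dLL95} for polynomially bounded resolvents and by R.~Schnaubelt \cite{Sch06} for semigroup generators. For regularised resolvent integrals of bounded operators see \cite[Lemma~2.1]{Gam18} and the references there. None of these results is needed below.

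Section~\ref{sec:poisson} treats the Poisson integral and Section~\ref{sec:split} completes the proof of the splitting theorem. In Section~\ref{sec:bisect} we recover the second main theorem of \cite{WW15}, on bisectorial and almost bisectorial operators.

Our conventions are as follows. Operators need not be densely defined, and $L(X)$ is the algebra of bounded operators on $X$. A subspace $Y$ is \emph{$S$-invariant} if $S(Y\cap\mD(S))\subset Y$; then $S|Y$ is the operator in $Y$ with domain $Y\cap\mD(S)$. A function on a closed half-plane is \emph{analytic} if it extends analytically to a neighbourhood. All contour integrands are $O(|\lambda|^{-1-\varepsilon})$ for some $\varepsilon>0$, so the residue theorem applies to them in half-planes and strips.

\section{The Poisson integral of the resolvent}\label{sec:poisson}

For $\re z\ne0$ let
\[
 p_z(t)=\frac1\pi\,\frac{|\re z|}{|\I t-z|^2},\qquad t\in\R .
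\]
This is a probability density on $\R$. We include the proof of the following classical formula. Until Section~\ref{sec:bisect} it is needed only for bounded $f$.

\begin{lemma}[Poisson's formula]\label{lem:poisson}
Let $f:\overline{\C_\mp}\to X$ be continuous, analytic in $\C_\mp$, and $O(|\lambda|^\gamma)$ at infinity for some $\gamma<1$. Then
\[
 f(z)=\int_\R p_z(t)f(\I t)\,dt,\qquad z\in\C_\mp .
\]
\end{lemma}

\begin{proof}
By reflection it suffices to consider $\C_-$. The kernel
\[
 k(\lambda)=\frac1{\lambda-z}-\frac1{\lambda+\bar z}=\frac{2\re z}{(\lambda-z)(\lambda+\bar z)}
\]
is $O(|\lambda|^{-2})$, and its only pole in $\overline{\C_-}$ is $z$, with residue $1$. Therefore $f(z)=\frac1{2\pi\I}\int_{-\I\infty}^{\I\infty}k(\lambda)f(\lambda)\,d\lambda$. It remains to note that $k(\I t)=2\pi p_z(t)$.
\end{proof}

Assume now that $\I\R\subset\varrho(S)$ and $M_0:=\sup_{t\in\R}\|R(\I t)\|<\infty$. Define
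\[
 Q(z)=\int_\R p_z(t)R(\I t)\,dt\quad\text{for }z\notin\I\R,
 \qquad Q(z)=R(z)\quad\text{for }z\in\I\R .
\]
Then
\begin{equation}\label{eq:Qbound}
 \|Q(z)\|\le M_0,\qquad z\in\C,
\end{equation}
and $Q(z)$ commutes with the resolvent of $S$. Any $T\in L(X)$ with the latter property also commutes with $S$: for $x\in\mD(S)$ we have $Tx=S^{-1}TSx$, so $Tx\in\mD(S)$ and $STx=TSx$.

The next lemma is the key step.

\begin{lemma}\label{lem:key}
The spaces $G_\pm$ are invariant under $S$ and under $R(\mu)$, $\mu\in\varrho(S)$. For $z\in\overline{\C_\mp}$ the operator $S|G_\pm-z$ is bijective with inverse $Q(z)|G_\pm$.
\end{lemma}

\begin{proof}
We treat $G_+$; for $G_-$ exchange the half-planes. The function $Q(\cdot)x$ is always a bounded extension of $R(\cdot)x$ from $\I\R$, and by Lemma~\ref{lem:poisson} every bounded analytic extension coincides with it. Thus
\begin{equation}\label{eq:crit}
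 x\in G_+\quad\Longleftrightarrow\quad Q(\cdot)x\text{ is analytic on }\overline{\C_-}.
\end{equation}
If $T\in L(X)$ commutes with the resolvent, then $Q(\cdot)Tx=TQ(\cdot)x$, and so $T(G_+)\subset G_+$. This applies to $T=R(\mu)$ and to $T=Q(z)$.

Let $x\in G_+$. The resolvent identity gives $Q(z)x=S^{-1}(x+zQ(z)x)$ for $z\in\I\R$. Both sides are analytic on $\overline{\C_-}$, so they agree there. That is, $Q(z)x\in\mD(S)$ and
\begin{equation}\label{eq:right}
 (S-z)Q(z)x=x,\qquad z\in\overline{\C_-}.
\end{equation}
If in addition $x\in\mD(S)$, then
\[
 Q(z)Sx=SQ(z)x=x+zQ(z)x,\qquad z\in\overline{\C_-}.
\]
The right-hand side is analytic, so $Sx\in G_+$ by \eqref{eq:crit}. The same equation says that $Q(z)(S-z)x=x$.
\end{proof}

\begin{remark}\label{rem:agree}
By \eqref{eq:right} and its counterpart for $G_-$, if $x\in G_\pm$ then $Q(z)x=R(z)x$ at every point of $\varrho(S)\cap\overline{\C_\mp}$. Hence \eqref{eq:G} defines the same spaces as \cite{WW15}, where the extension has to agree with $R(\cdot)x$ on $\varrho(S)$.
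\end{remark}

\section{Splitting of the spectrum}\label{sec:split}

In this section we assume that for some $h>0$
\begin{equation}\label{eq:strip}
 \{\lambda\in\C:|\re\lambda|\le h\}\subset\varrho(S),
 \qquad M:=\sup_{|\re\lambda|\le h}\|R(\lambda)\|<\infty .
\end{equation}
In particular $S$ is closed and $M_0\le M$. Following \cite{BGK86} we set
\[
 A_\pm=\frac{\pm1}{2\pi\I}\int_{\pm h-\I\infty}^{\pm h+\I\infty}\frac{R(\lambda)}{\lambda^2}\,d\lambda .
\]
These operators are bounded and commute with the resolvent. We need three facts about them, each an application of the residue theorem. The identity and the second inclusion are already in \cite{BGK86}.

\begin{lemma}\label{lem:A}
We have $A_++A_-=S^{-2}$ and $\range(A_\pm)\subset G_\pm\subset\ker(A_\mp)$.
\end{lemma}

\begin{proof}
The sum $A_++A_-$ is the residue of $\lambda^{-2}R(\lambda)$ at $0$, which is $R'(0)=S^{-2}$. Passing to $-S$ exchanges $G_+$ with $G_-$ and $A_+$ with $A_-$, so it suffices to prove the inclusions for the upper signs.

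If $x\in G_+$, then by Remark~\ref{rem:agree} the integrand of $A_-x$ equals $\lambda^{-2}Q(\lambda)x$. This is analytic and $O(|\lambda|^{-2})$ for $\re\lambda\le-h$, so $A_-x=0$.

For $z\in\I\R$ the resolvent identity gives
\[
 R(z)A_+=\frac1{2\pi\I}\int_{h-\I\infty}^{h+\I\infty}\frac{R(\lambda)-R(z)}{\lambda^2(\lambda-z)}\,d\lambda
 =\frac1{2\pi\I}\int_{h-\I\infty}^{h+\I\infty}\frac{R(\lambda)}{\lambda^2(\lambda-z)}\,d\lambda,
\]
since $\lambda^{-2}(\lambda-z)^{-1}$ has no pole in $\re\lambda\ge h$. The last integral is analytic for $\re z<h$. It is bounded for $\re z\le0$, because there $|\lambda-z|\ge h$. Hence $\range(A_+)\subset G_+$.
\end{proof}

We can now prove \cite[Theorem~4.1]{WW15}.

\begin{theorem}\label{theo:split}
Suppose that $S$ satisfies \eqref{eq:strip}, and let $P_\pm=S^2A_\pm$ with domain $\{x\in X:A_\pm x\in\mD(S^2)\}$. Then:
\begin{enumerate}
\item $G_\pm$ are closed subspaces, invariant under $S$ and under $R(\mu)$ for $\mu\in\varrho(S)$, and
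\begin{align}
 &\sigma(S)=\sigma(S|G_+)\cup\sigma(S|G_-),\label{eq:spec1}\\
 &\sigma(S|G_\pm)=\sigma(S)\cap\C_\pm,\label{eq:spec2}\\
 &\|(S|G_\pm-z)^{-1}\|\le M_0\le M,\qquad z\in\overline{\C_\mp}.\label{eq:bound}
\end{align}
\item $G_+\cap G_-=\{0\}$, and $P_\pm$ are the complementary projections belonging to the direct sum $G_+\oplus G_-$. They are closed operators, and
\[
 \mD(P_+)=\mD(P_-)=G_+\oplus G_-,\qquad G_\pm=\range(P_\pm)=\ker(A_\mp).
\]
\item Every $x\in\mD(S^2)$ lies in $\mD(P_\pm)$ and satisfies
\[
 P_\pm x=\frac{\pm1}{2\pi\I}\int_{\pm h-\I\infty}^{\pm h+\I\infty}\frac1{\lambda^2}R(\lambda)S^2x\,d\lambda .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(ii) We claim that for all $x,y\in X$
\begin{equation}\label{eq:graph}
 A_\pm x=S^{-2}y\quad\Longleftrightarrow\quad y\in G_\pm\ \text{ and }\ x-y\in G_\mp .
\end{equation}
If the left side holds, Lemma~\ref{lem:A} gives $S^{-2}y=A_\pm x\in G_\pm$ and $S^{-2}(x-y)=A_\mp x\in G_\mp$. Applying $S$ twice and using the invariance from Lemma~\ref{lem:key}, we get the right side. If the right side holds, then $A_\pm(x-y)=0$ and $A_\mp y=0$, so $A_\pm x=A_\pm y=S^{-2}y$.

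Taking $x=0$ in \eqref{eq:graph} shows that $G_+\cap G_-=\{0\}$, and taking $y=0$ shows that $G_\mp=\ker(A_\pm)$. The left side of \eqref{eq:graph} describes the graph of $P_\pm$, which is therefore closed. The right side describes the graph of the projection of $G_+\oplus G_-$ onto $G_\pm$ along $G_\mp$. This proves (ii).

(iii) For $x\in\mD(S^2)$ we have $A_\pm x=S^{-2}A_\pm S^2x$, that is, $P_\pm x=A_\pm S^2x$.

(i) The spaces $G_\pm=\ker(A_\mp)$ are closed. Lemma~\ref{lem:key} and \eqref{eq:Qbound} give their invariance, the inclusion $\sigma(S|G_\pm)\subset\C_\pm$, and \eqref{eq:bound}. So \eqref{eq:spec2} will follow from \eqref{eq:spec1}.

If $\mu\in\varrho(S)$, then $R(\mu)|G_\pm$ inverts $S|G_\pm-\mu$. Conversely, let $\mu\in\varrho(S|G_+)\cap\varrho(S|G_-)$. If $(S-\mu)x=0$, then $S-\mu$ also annihilates $A_\pm x\in G_\pm$. Hence $A_\pm x=0$, so $S^{-2}x=0$ and $x=0$. For any $x\in X$, the range of $S-\mu$ contains $S^{-2}x\in G_++G_-$, and therefore it contains
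\[
 x=\mu^2S^{-2}x+(S-\mu)(S^{-1}x+\mu S^{-2}x).
\]
Thus the closed operator $S-\mu$ is bijective, and $\mu\in\varrho(S)$.
\end{proof}

The characterisation of dichotomy in \cite[Corollary~4.2]{WW15} follows as it does there. The operator $S$ is called \emph{strictly dichotomous} if $\I\R\subset\varrho(S)$ and $X=X_+\oplus X_-$ with closed $S$-invariant subspaces such that the resolvent of $S|X_\pm$ exists and is bounded on $\overline{\C_\mp}$.

\begin{corollary}
Under \eqref{eq:strip}, $S$ is strictly dichotomous if and only if $X=G_+\oplus G_-$, and this holds if and only if $P_+\in L(X)$. In that case $X_\pm=G_\pm$.
\end{corollary}

\begin{proof}
If $S$ is strictly dichotomous and $x\in X_\pm$, then $(S|X_\pm-z)^{-1}x$ is an extension as in \eqref{eq:G}. So $X_\pm\subset G_\pm$, with equality because $G_+\cap G_-=\{0\}$. The converse is Theorem~\ref{theo:split}\,(i). The second equivalence follows from Theorem~\ref{theo:split}\,(ii) and the closed graph theorem.
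\end{proof}

\begin{remark}
The savings over \cite{WW15} come from proving the $S$-invariance of $G_\pm$ first. The only obstacle to this is that $R(z)Sx=x+zR(z)x$ appears to grow linearly. Writing the extension as $Q(z)Sx$ shows that it does not. As a result, the auxiliary resolvent $R_-(z)$ of \cite{WW15}, its growth estimate and the Phragm\'en--Lindel\"of theorem are not needed. The equivalence \eqref{eq:graph} replaces both the construction of the projections in \cite[Lemma~2.3]{WW15} and the separate identification of their ranges. The relation $A_+A_-=0$ is never used, although it is immediate from Lemma~\ref{lem:A}.
\end{remark}

\section{The bisectorial and almost bisectorial case}\label{sec:bisect}

Suppose now that $\I\R\subset\varrho(S)$ and that, for some $K>0$ and $0<\beta\le1$,
\begin{equation}\label{eq:decay}
 \|R(\lambda)\|\le K|\lambda|^{-\beta},\qquad\lambda\in\I\R\setminus\{0\}.
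\end{equation}
Such an operator is \emph{bisectorial} if $\beta=1$ and \emph{almost bisectorial} if $\beta<1$. In the second case the assumption $0\in\varrho(S)$ is redundant, since $0\in\sigma(S)$ would force $\|R(\I t)\|\ge1/|t|$.

The resolvent is bounded on $\I\R$, so a Neumann series gives \eqref{eq:strip} for small $h$. By the resolvent identity, $\|R(a+\I t)\|\le(1+hM)\|R(\I t)\|$ for real $a$ with $|a|\le h$. Hence the integrals
\[
 B_\pm=\frac{\pm1}{2\pi\I}\int_{\pm h-\I\infty}^{\pm h+\I\infty}\frac{R(\lambda)}{\lambda}\,d\lambda
\]
converge in $L(X)$. The following is \cite[Theorem~5.6]{WW15}. Part (i) is proved as there, and in (ii) Poisson's formula is applied to the same kind of weighted resolvent that \cite{WW15} treats by the Phragm\'en--Lindel\"of theorem.

\begin{theorem}
Under these assumptions:
\begin{enumerate}
\item $P_\pm=SB_\pm$, $\mD(S)\subset\mD(P_\pm)$, and $P_\pm x=B_\pm Sx$ for $x\in\mD(S)$.
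\item $\|(S|G_\pm-z)^{-1}\|\le K|z|^{-\beta}$ for $z\in\overline{\C_\mp}\setminus\{0\}$.
\item Let $\beta=1$ and $0<\theta<\pi/2$. If the bisector $\Omega_\theta=\{\lambda\neq0:\theta<|\arg\lambda|<\pi-\theta\}$ lies in $\varrho(S)$ and \eqref{eq:decay} holds on it, then $\pm S|G_\pm$ is sectorial with angle $\theta$ and constant $K$. That is, its resolvent exists and is bounded by $K/|z|$ whenever $z\ne0$ and $|\arg z|>\theta$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Insert $R(\lambda)=S^{-1}+\lambda S^{-1}R(\lambda)$ into the definition of $A_\pm$. The integral of $\lambda^{-2}$ vanishes, so $A_\pm=S^{-1}B_\pm$ and $P_\pm=SB_\pm$. The rest holds because $B_\pm$ commutes with $S$.

(ii) Let $x\in G_\pm$ with $\|x\|=1$, and let $0<\gamma<\beta$. Lemma~\ref{lem:poisson} applies to $f(z)=(\mp z)^\gamma Q(z)x$ on $\overline{\C_\mp}$, with the principal branch of the power. On the axis,
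\[
 \|f(\I t)\|\le\bigl(|t|^\beta\|R(\I t)\|\bigr)^{\gamma/\beta}\|R(\I t)\|^{1-\gamma/\beta}
 \le K^{\gamma/\beta}M^{1-\gamma/\beta}.
\]
Hence $|z|^\gamma\|Q(z)x\|\le K^{\gamma/\beta}M^{1-\gamma/\beta}$ on $\overline{\C_\mp}$. Let $\gamma\to\beta$ and use Lemma~\ref{lem:key}.

(iii) On $\overline{\C_\mp}\setminus\{0\}$ use (ii), and on $\Omega_\theta$ use $(S|G_\pm-z)^{-1}=R(z)|G_\pm$. These two sets cover $\{z\ne0:|\arg(\pm z)|>\theta\}$.
\end{proof}

\end{document}
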